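\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\dd}{\,\mathrm d}

\title[A two-stage PINN method with optimal error growth]{A two-stage physics-informed neural network method with optimal error growth and applications in soliton molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Conserved quantities are often added to the loss of a physics-informed neural network (PINN), following the two-stage method of Lin and Chen. We determine how much accuracy they can guarantee for the main examples of that work: the soliton molecule and the M-shape, plateau and single-peak solitons of the Sawada-Kotera equation. On the line and over a time $T\ge1$, a small loss $\eps^2$ leaves a worst-case error of order $T^3\eps$ in stage one. The mass constraint of Lin and Chen does not change this order. No mean squared penalty on finitely many smooth conserved quantities does better than $T^2\eps$. We devise a new stage two, which measures the energy and one eigenvalue of the Lax operator at $N_c$ moments. Its worst-case error has the exact order $T(1+T/N_c)^2\eps$. For $N_c\ge T$ this is linear in $T$, which is optimal among all translation-invariant conservation penalties. The proof rests on a sum-of-squares identity that characterizes these waves as the optimizers of a sharp inequality between the energy and the second eigenvalue of a Schr\"odinger operator.
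\end{abstract}
\maketitle

\section{Introduction}

The physics-informed neural network (PINN) method of Raissi et al.\ \cite{Raissi} solves a partial differential equation by minimizing its residual over a class of networks. For integrable equations, Lin and Chen \cite{LinChen} added a second training stage, in which the squared drift of conserved quantities is penalized at $N_c$ moments. Using the mass, they observed error reductions between $10\%$ and $79\%$. Their main examples were the soliton molecule and related waves \cite{Lou,WangYaoLou} of the Sawada-Kotera (SK) equation \cite{SK}. Later variants penalize mass and energy together \cite{Obieke} or enforce invariants by projection \cite{Bihlo,Baez}. The gains in accuracy in these works are established by experiment.

Rigorous results are more limited. Bai et al.\ \cite{Bai} bounded the PINN error for several dispersive equations, with constants that grow exponentially in time. Alejo et al.\ \cite{Alejo} and Freire et al.\ \cite{Freire} treated the Schr\"odinger and generalized KdV equations on the line. The latter authors name long-time bounds based on soliton stability as a direction for future work. Closest to our aim, Lee \cite{Lee} compared sharp estimates with and without a squared integral constraint, for three stationary problems and a reaction-diffusion equation. For classical time integrators, de Frutos and Sanz-Serna \cite{Frutos} showed that conservation makes the leading error term along a KdV soliton grow linearly instead of quadratically; see also \cite{Ranocha}. We know of no corresponding result for soliton molecules. These waves form a family with a common speed and common values of the conserved quantities, and they are not orbitally stable. They live on a nonzero background, outside the stability theory for decaying SK data in \cite{Huang}.

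Three questions motivate this paper. Which conserved quantities should stage two measure? How should their drift enter the loss? At how many moments must it be measured? Theorem \ref{main} answers all three for the SK waves of \cite{LinChen}, with matching upper and lower bounds. The mass gives no gain in order. Squared drifts gain at most one power of $T$, whichever quantities are used. A suitable penalty on the energy and one eigenvalue gains two powers, and about one moment per unit time is necessary and sufficient for this.

The main tool is the identity in Theorem \ref{identity}, which we believe to be new. It completes a square in the manner of Bogomolny \cite{Bogomolny}, in a variable suggested by the Miura maps of Fordy and Gibbons \cite{FordyGibbons}. Controlling the distance to a wave by conserved quantities goes back to Benjamin \cite{Benjamin}, and stability estimates for inequalities on the lowest eigenvalue are due to Carlen, Frank and Lieb \cite{CFL}. Our lower bounds use a reparametrization of the two-soliton solutions of Hirota and Ito \cite{HirotaIto}.

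The paper is arranged as follows. Section 2 describes the losses and states the main theorem. Section 3 proves the upper bounds. Section 4 proves the lower bounds and discusses the limits of the method. Section 5 concludes. All results are analytical, and no numerical experiments are reported.

\section{Methodology}

\subsection{The PINN method}
We consider the SK equation
\begin{equation}\label{SK}
u_t+u_{xxxxx}+15uu_{xxx}+15u_xu_{xx}+45u^2u_x=0,\qquad x\in\R,\quad t\in[0,T],\quad T\ge1,
\end{equation}
and its solutions $u=-1+\phi_s(x-9t)$, where $s>0$ and
\begin{equation}\label{phi}
\phi_s(x)=2\partial_x^2\ln\big(s+\cosh\sqrt3x\big)=\frac{6(1+s\cosh\sqrt3x)}{(s+\cosh\sqrt3x)^2}.
\end{equation}
The values $s=4000,4,2,1$ give the soliton molecule, the M-shape soliton, the plateau soliton and the single-peak soliton of \cite[Section 4]{LinChen}. Setting $u(x,t)=-1+w(x-9t,t)$ turns \eqref{SK} into
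\begin{equation}\label{W}
w_t+F(w)_x=0,\qquad F(w)=w_{xxxx}-15w_{xx}+36w+15ww_{xx}-45w^2+15w^3 .
\end{equation}
We work in this frame. The equation $F=0$ holds on the family
\[
\cM=\{\phi_\sigma(\cdot-X):\ \sigma>0,\ X\in\R\},
\]
as is also checked in Lemma \ref{exact}. We fix $s>0$ and write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\R)$. Positive constants $c,C$ depend only on $s$ unless stated otherwise, and $A\asymp B$ means $cB\le A\le CB$.

\medskip\noindent\textbf{(1) Structure of the network.}
A \emph{network} is $\widehat u=-1+\chi(x)\mathcal N(x,t)$, where $\mathcal N$ is a $\tanh$ network of any size and $\chi$ is a smooth cutoff with compact support. We identify it with $V(x,t)=1+\widehat u(x+9t,t)$. The upper bounds below hold for every \emph{trial function}, meaning every $V$ that lies in $C^1([0,T];H^k\cap L^1)$ for all $k$.

\medskip\noindent\textbf{(2) Loss function.}
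With the residual $f=V_t+F(V)_x$, the PINN loss is
\begin{equation}\label{MSE1}
MSE_1=MSE_u+MSE_f,\qquad MSE_u=\|V(0)-\phi_s\|_{H^1}^2,\qquad MSE_f=\frac1T\int_0^T\|f(t)\|_{H^1}^2\dd t .
\end{equation}
The integrals are exact. The $H^1$ norm corresponds to the gradient-enhanced loss of \cite{gPINN}. The $L^2$ residual is treated in Corollary \ref{L2}.

\medskip\noindent\textbf{(3) Evaluation of a loss.}
We judge a loss by the accuracy that it guarantees:
\[
\cE(\eps)=\sup\Big\{\max_{0\le t\le T}\|V(t)-\phi_s\|_{H^1}:\ V\text{ is a network whose loss is at most }\eps^2\Big\}.
\]

\subsection{Conserved quantities}
Equation \eqref{W} conserves the mass $\int w\dd x$. It also has the Hamiltonian form \cite{FO}
\begin{equation}\label{Ham}
w_t=JE'(w),\qquad J=\partial_x^3-12(1-w)\partial_x+6w_x,\qquad E(w)=\frac12\int_\R(w_x^2+3w^2-w^3)\dd x .
\end{equation}
Here $E'(w)=-w_{xx}+3w-\frac32w^2$, and expanding $JE'(w)$ gives $-F(w)_x$. Since $J$ is skew-symmetric, the energy $E$ is conserved.

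The Lax operator of \eqref{SK} factors as $\partial_x^3+3u\partial_x=-H_w\partial_x$, where $H_w=-\partial_x^2+3-3w$. Let $\mu(w)\le3$ be the second min-max value of $H_w$, and put $\kappa=\sqrt{3-\mu}$. If $\mu<3$, then $\mu$ is a simple isolated eigenvalue, and its normalized eigenfunction $\psi$ has exactly one zero. By perturbation theory \cite{Kato}, $\mu$ and $\psi\in H^2$ then depend smoothly on $w\in H^1$, and $\mu'(w)=-3\psi^2$.

The equation $\psi''=(3-3w-\mu)\psi$ implies $J\psi^2=-4\mu(\psi^2)_x$. A trial function satisfies $V_t=JE'(V)+f$, so
\begin{equation}\label{mudot}
\frac{\mathrm d}{\mathrm dt}\mu(V)=-12\,\mu(V)\,\Gamma(V)-3\langle\psi^2,f\rangle,\qquad \Gamma(w)=\langle(\psi^2)_x,E'(w)\rangle .
\end{equation}
Thus the value $\mu=0$ is conserved by exact solutions. We show in Section 3.1 that $\mu=0$ and $E=24\sqrt3/5$ on all of $\cM$.

We call $m$ a \emph{smooth conserved quantity} if, for some $k$, it is a translation-invariant functional on $H^k\cap L^1$ that is $C^2$ near $\phi_s$ and constant along smooth solutions of \eqref{W}. All the polynomial conserved quantities of the SK equation are of this kind.

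\subsection{The two-stage PINN method}
Let $h=T/N_c$ and $t_i=(i-1)h$ for $i=1,\dots,N_c$. In stage two, Lin and Chen add to $MSE_1$ a penalty of the form
\begin{equation}\label{squared}
\frac1{N_c}\sum_{i=1}^{N_c}\sum_{j=1}^{k}\lambda_j\,|m_j(V(t_i))-m_j(\phi_s)|^2,\qquad \lambda_j>0,
\end{equation}
with unit weights. They also add a term $MSE_s$ that ties $V$ to the output of stage one. Our method is as follows.

\medskip\noindent\textbf{(1) Stage One.} Minimize $MSE_1$.

\medskip\noindent\textbf{(2) Stage Two.} Starting from the parameters of stage one, minimize
\begin{equation}\label{MSE2}
MSE_2=MSE_u+MSE_f+\frac1{N_c}\sum_{i=1}^{N_c}\Lambda(V(t_i)),
\end{equation}
where $\Lambda$ is either of the penalties
\begin{equation}\label{Lambda}
\Lambda_0=|E-E(\phi_s)|+|\mu|,\qquad \Lambda_1=|G|+\mu^2,\qquad G(w)=2E(w)-\mu\|w\|^2-\tfrac{16}{15}\kappa^5 .
\end{equation}
The penalty $\Lambda_0$ is the \emph{unsquared} drift of $E$ and $\mu$ from their initial values. The penalty $\Lambda_1$ is a balanced version, which is quadratically small for accurate networks. Each moment requires one integral and one eigenvalue problem in one dimension.

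\begin{theorem}\label{main}
For every $s>0$ there is $\eps_0>0$ such that the following estimates hold for all $T\ge1$, $N_c\ge1$ and $\eps>0$, each provided that its right-hand side is at most $\eps_0$.
\begin{enumerate}
\item[(a)] For the loss $MSE_1$,
\[\cE(\eps)\asymp T^3\eps .\]
The same is true if the squared drift of the mass is added, with any weight and at any moments.
\item[(b)] Add to $MSE_1$ the penalty \eqref{squared}, where each $m_j$ is a smooth conserved quantity or $\mu$. Then
\[\cE(\eps)\ge c\,T^2\eps .\]
If $\mu$ is one of the $m_j$ and $N_c\ge T$, then $\cE(\eps)\asymp T^2\eps$. In this part the constants, including $\eps_0$, also depend on the $m_j$ and $\lambda_j$.
\item[(c)] For the loss $MSE_2$, with $\Lambda=\Lambda_0$ or $\Lambda=\Lambda_1$,
\[\cE(\eps)\asymp T\Big(1+\frac T{N_c}\Big)^2\eps .\]
\item[(d)] Add to $MSE_1$ any penalty that is continuous on some $C([0,T];H^k\cap L^1)$ and vanishes when every $V(t)$ is a translate of $\phi_s$. Then
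\[\cE(\eps)\ge c\,T\eps .\]
\end{enumerate}
\end{theorem}

The upper bounds assume nothing about the network beyond the size of its loss. The lower bounds hold even for the $L^2$ error, at every time in $[T/2,T]$. They remain true if $MSE_1$ is measured in any other Sobolev norm, or if $MSE_s$ is included. Table \ref{tab} summarizes the comparison.

\begin{table}[htbp]
\caption{Soliton molecule, M-shape, plateau and single-peak solitons: order of the worst-case error at loss $\eps^2$, for $N_c\ge T$.}\label{tab}
\centering
\begin{tabular}{l|ll}
\toprule
Method & Worst-case error & Reduction factor\\
\midrule
PINN & $T^3\eps$ & \\
Two-stage PINN with the mass \cite{LinChen} & $T^3\eps$ & $1$\\
Best choice of squared drifts \eqref{squared} & $T^2\eps$ & $T$\\
Two-stage PINN with \eqref{MSE2} & $T\eps$ (optimal) & $T^2$\\
\bottomrule
\end{tabular}
\end{table}

\section{Error bounds for the data-driven soliton molecule and related solitons}

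\subsection{An identity for the energy and the second eigenvalue}
Since $\kappa^2=3-\mu$, the number $-\kappa^2$ is the second eigenvalue of $-\partial_x^2-3w$ when $\kappa>0$, and
\[
G(w)=\int_\R(w_x^2+\kappa^2w^2-w^3)\dd x-\frac{16}{15}\kappa^5 .
\]
Let $X$ be the zero of $\psi$, and take $\psi>0$ on $(X,\infty)$. For $x\ne X$ the function $v=\psi'/\psi$ solves
\begin{equation}\label{ric}
v'=\kappa^2-3w-v^2 .
\end{equation}
If $|w|\le\beta<\kappa^2/3$ on $[L,\infty)$ and $L>X$, then
\begin{equation}\label{tail}
-\sqrt{\kappa^2+3\beta}\le v\le-\sqrt{\kappa^2-3\beta}\qquad\text{on }[L,\infty).
\end{equation}
Indeed, a smaller value of $v$ would be driven to $-\infty$ at a finite point, giving a second zero of $\psi$. A larger value would make $v$ eventually positive, contradicting $\psi\in L^2$. The mirror statement holds on the left. In particular $v\to\mp\kappa$ as $x\to\pm\infty$.

\begin{theorem}\label{identity}
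Let $w\in H^1(\R)$ have $\kappa>0$, and suppose that $\Delta=\psi'^2+2w\psi^2$ is positive on $\R$. Put $y=\sqrt\Delta/\psi$ and $\rho=y(y'+y^2-\kappa^2)$. Then $\rho\in L^2$ and
\begin{equation}\label{bog}
\int_\R(w_x^2+\kappa^2w^2-w^3)\dd x=\frac{16}{15}\kappa^5+\|\rho\|^2 .
\end{equation}
Moreover, $\rho=0$ if and only if $w=2\partial_x^2\ln(\sigma+\cosh\kappa(x-X))$ for some $\sigma>-1$.
\end{theorem}

The hypothesis on $\Delta$ holds for every positive $w$. So \eqref{bog} gives a sharp inequality for all positive potentials with at least two bound states.

\begin{proof}
For $x\neq X$ we have $y^2=v^2+2w$. Introduce
\[
a=\frac1y,\qquad \zeta=\frac{y-v}2,\qquad n=y\zeta,\qquad\text{so that}\qquad \zeta=an,\qquad w=2n-2\zeta^2 .
\]
Near $X$ these are given by $a=\psi/\sqrt\Delta$ and $n=w\sqrt\Delta/(\sqrt\Delta+\psi')$. Hence $a,n,\zeta\in H^1_{\rm loc}(\R)$, with $a(X)=0$ and $n(X)=w(X)/2$.

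The definition of $\rho$ reads $y'=\kappa^2-y^2+a\rho$. Subtracting \eqref{ric} gives $\zeta'=\frac12(w+a\rho)$. Differentiating $a=1/y$ and $n=y\zeta$ then gives
\begin{equation}\label{an}
a'=1-\kappa^2a^2-a^3\rho,\qquad n'=an(\kappa^2-n)+\big(\tfrac12+a^2n\big)\rho .
\end{equation}
Put $B=\kappa^2-w-\zeta^2$ and $P=\zeta(2B-w)$. Then
\[
w'=2n'-4\zeta\zeta'=2\zeta(\kappa^2-n-w)+\rho=P+\rho ,
\]
so $\rho\in L^2_{\rm loc}(\R)$. Now consider the polynomial
\[
S(\zeta,w)=\kappa^2\big(\zeta w+\tfrac23\zeta^3\big)-\zeta w^2-\zeta^3w-\tfrac25\zeta^5 .
\]
Its partial derivatives are $S_w=\zeta(B-w)$ and $S_\zeta=(w+2\zeta^2)B=2nB$. Therefore
\begin{align*}
2\frac{\mathrm dS}{\mathrm dx}&=2\zeta(B-w)(P+\rho)+2nB(w+a\rho)\\
&=2P\rho+2\zeta^2(B-w)(2B-w)+Bw(w+2\zeta^2)\\
&=2P\rho+P^2+w^2(\zeta^2+B)\\
&=w'^2-\rho^2+\kappa^2w^2-w^3 .
\end{align*}
As $x\to\pm\infty$ we have $w\to0$, $v\to\mp\kappa$ and $y\to\pm\kappa$. Hence $\zeta\to\pm\kappa$ and $S\to\pm\frac4{15}\kappa^5$. Integrating over $[-L,L]$ and letting $L\to\infty$ proves \eqref{bog}.

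Next choose $\sigma$ by $\kappa^2/(1+\sigma)=w(X)/2$, and let $\tau=\sigma+\cosh\kappa(x-X)$. The functions
\begin{equation}\label{a0}
a_0=\frac{\tanh\kappa(x-X)}\kappa,\qquad n_0=\frac{\tau''}\tau
\end{equation}
solve \eqref{an} with $\rho=0$ and agree with $a,n$ at $X$. If $\rho=0$, then $a=a_0$, and $n(X)>0$ because otherwise $n$ would stay nonpositive, whereas $n\to\kappa^2$. So $\sigma>-1$, $n=n_0$ and $w=2n_0-2a_0^2n_0^2=2(\ln\tau)''$.

Conversely, let $w=2(\ln\tau)''$ with $\sigma>-1$. Put $y_0=\tau''/\tau'$ and $\zeta_0=\tau'/\tau$. Then $y_0'=\kappa^2-y_0^2$ and $w=2\zeta_0'=2\zeta_0(y_0-\zeta_0)$. It follows that $v=y_0-2\zeta_0$ solves \eqref{ric} and that $v^2+2w=y_0^2$. This $v$ is the logarithmic derivative of $\tau'/\tau^2$, which decays and has one zero. So $\tau'/\tau^2$ is the second eigenfunction, $\Delta>0$, $y=y_0$ and $\rho=0$.
\end{proof}

Taking $\kappa=\sqrt3$ in the last paragraph shows that $\mu=G=0$ and $E=24\sqrt3/5$ on $\cM$. It also shows that $\psi^2$ is even about $X$ there. Since $E'(w)$ is even about $X$ too, $\Gamma=0$ on $\cM$.

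\subsection{The penalty measures the distance to the family}
Define
\[
\ell(w)=\big(\langle w-\phi_s,\partial_s\phi_s\rangle,\ \langle w-\phi_s,\partial_x\phi_s\rangle\big)\in\R^2 .
\]
The function $\partial_s\phi_s$ is even and $\partial_x\phi_s$ is odd, and both are nonzero. So $(\sigma,X)\mapsto\ell(\phi_\sigma(\cdot-X))$ is a local diffeomorphism at $(s,0)$. For $w$ near $\phi_s$, let $\Pi w\in\cM$ be the point with parameters near $(s,0)$ such that $\ell(\Pi w)=\ell(w)$. It is a smooth function of $\ell(w)$. We write $\eta=\sqrt{\Lambda_1}$.

\begin{lemma}\label{coercive}
On a sufficiently small ball $\cU=\{\|w-\phi_s\|_{H^1}<\delta\}$, we have $G\ge0$ and $\Lambda_1\le C\Lambda_0$, and
\begin{equation}\label{equiv}
\eta(w)\asymp\|w-\Pi w\|_{H^1},\qquad c\,\eta(w)\le\|w-\phi_s\|_{H^1}\le C\big(\eta(w)+|\ell(w)|\big).
\end{equation}
\end{lemma}

\begin{proof}
As $w\to\phi_s$ in $H^1$, we have $\kappa\to\sqrt3$ and $\psi$ converges in $C^1(\R)$. Hence $X\to0$, and the number $\sigma$ in \eqref{a0} tends to $s$. Fix a large $L$ and then a small $\delta$.

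On $[-L,L]$, the function $\Delta$ is uniformly close to its positive counterpart for $\phi_s$. By the formulas for $a$ and $n$, these are uniformly bounded there. For $\pm x\ge L$, estimate \eqref{tail} shows that $\Delta>0$, and that $(a,n)$ is as close as we wish to $(\pm1/\sqrt3,3)$. The same is true of $(a_0,n_0)$. Thus Theorem \ref{identity} applies and $G=\|\rho\|^2$. By continuity of $G$ we may assume $\|\rho\|\le1$.

From \eqref{an},
\begin{align*}
(a-a_0)'&=-\kappa^2(a+a_0)(a-a_0)-a^3\rho,\\
(n-n_0)'&=a(\kappa^2-n-n_0)(n-n_0)+n_0(\kappa^2-n_0)(a-a_0)+\big(\tfrac12+a^2n\big)\rho .
\end{align*}
Each equation has the form $g'=bg+r$ with $g(X)=0$. The coefficient $b$ is uniformly bounded, with $b\le-1$ for $x\ge L$ and $b\ge1$ for $x\le-L$. Integrating outward from $X$ gives
\[
|g(x)|\le C\int_\R e^{-|x-x'|}|r(x')|\dd x',\qquad\text{and hence}\qquad\|g\|_{H^1}\le C\|r\| .
\]
Applying this to the two equations in turn, we get $\|a-a_0\|_{H^1}+\|n-n_0\|_{H^1}\le C\|\rho\|$.

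Since $w=2n-2a^2n^2$ and $H^1$ is an algebra, $\|w-2(\ln\tau)''\|_{H^1}\le C\|\rho\|$. Replacing $\kappa$ by $\sqrt3$ in $\tau$ costs at most $C|\mu|$. Therefore $\|w-\phi_\sigma(\cdot-X)\|_{H^1}\le C\eta(w)$. The map $\Pi$ is Lipschitz and fixes $\phi_\sigma(\cdot-X)$, so $\|w-\Pi w\|_{H^1}\le C\eta(w)$.

The functional $\eta^2=G+\mu^2$ is smooth and nonnegative near $\phi_s$, and it vanishes on $\cM$. Its derivative therefore vanishes on $\cM$ as well. Taylor's formula at $\Pi w$ and at $\phi_s$ gives the two upper bounds for $\eta$ in \eqref{equiv}. The last inequality follows from $\|\Pi w-\phi_s\|_{H^1}\le C|\ell(w)|$. Finally,
\[
G=2(E-E(\phi_s))-\mu\|w\|^2-\tfrac{16}{15}(\kappa^5-9\sqrt3),
\]
which gives $\Lambda_1\le C\Lambda_0$.
\end{proof}

By \eqref{equiv}, any map that is Lipschitz near $\phi_s$ in $H^1$ and vanishes on $\cM$ is $O(\eta)$ on $\cU$. We use this for finitely many maps, decreasing $\delta$ if necessary.

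\subsection{Propagation of the error}
We abbreviate $\mu(t)=\mu(V(t))$ and $\eta(t)=\eta(V(t))$.

\begin{lemma}\label{evol}
Let $V$ be a trial function with $V\in\cU$ on $[0,t]$, and let $0\le t'\le t$. Then
\begin{align}
|\mu(t)|&\le C\exp\Big(C\int_0^t\eta\Big)\Big(|\mu(t')|+\int_{t'}^t\|f\|\Big),\label{e1}\\
\eta(t)&\le C\Big(\eta(t')+\int_{t'}^t\big(|\mu|+\|f\|_{H^1}\big)\Big),\label{e2}\\
\|V(t)-\phi_s\|_{H^1}&\le C\Big(\|V(0)-\phi_s\|+\eta(t)+\int_0^t\big(\eta+\|f\|\big)\Big).\label{e3}
\end{align}
\end{lemma}

\begin{proof}
The functional $\Gamma$ is smooth on $H^1$ near $\phi_s$ and vanishes on $\cM$, so $|\Gamma|\le C\eta$. Then \eqref{mudot} and Gr\"onwall's inequality give \eqref{e1}.

For a Schwartz function $g$ we have $\langle g,JE'(w)\rangle=\langle g',F(w)\rangle$. After integration by parts this is a continuous polynomial on $H^1$. It vanishes on $\cM$, so it is $O(\eta)$. Taking $g=\partial_s\phi_s$ and $g=\partial_x\phi_s$ gives $|\frac{\mathrm d}{\mathrm dt}\ell(V)|\le C(\eta+\|f\|)$. With \eqref{equiv} this proves \eqref{e3}.

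For \eqref{e2} we cannot differentiate $G$ directly, because the time derivative of $\|V\|^2$ contains $\int V_x^3$, which is not controlled in $H^1$. Instead we use
\[
Q(w)=2E(w)-\tfrac{16}{15}(3-\mu)^{5/2}-\mu\|\Pi w\|^2+K\mu^2=G+\mu\big(\|w\|^2-\|\Pi w\|^2\big)+K\mu^2 .
\]
The middle term on the right is at most $C|\mu|\eta\le\frac12\eta^2+C\mu^2$ in absolute value. So $Q\asymp\eta^2$ for a large fixed $K$. In particular $Q'$ vanishes on $\cM$, and $|\langle Q'(V),f\rangle|\le C\eta\|f\|_{H^1}$.

In the direction $JE'(V)$, the derivative of $E$ is zero. The derivative of $\mu$ is $-12\mu\Gamma=O(|\mu|\eta)$. The derivative of $\|\Pi V\|^2$, a smooth function of $\ell(V)$, is $O(\eta)$. Consequently
\[
\Big|\frac{\mathrm d}{\mathrm dt}Q(V)\Big|\le C\sqrt{Q(V)}\,\big(|\mu|+\|f\|_{H^1}\big).
\]
Integrating the resulting inequality for $\sqrt{Q+\beta}$ and letting $\beta\downarrow0$ proves \eqref{e2}.
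\end{proof}

The lemma displays a chain of three integrations. The residual drives the eigenvalue, the eigenvalue drives the distance to $\cM$, and this distance drives the drift along $\cM$. Squared drifts can cut only the first link, as Section 4.3 shows. The penalty \eqref{Lambda} also cuts the second.

\subsection{The upper bounds in Theorem \ref{main}}
Let $V$ have loss at most $\eps^2$. Then $V(0)\in\cU$ and $\eta(0)\le C\eps$. Put $t_{N_c+1}=T$ and $R_i=\int_{t_i}^{t_{i+1}}\|f\|_{H^1}$. By the Cauchy-Schwarz inequality, $\sum_iR_i\le T\eps$.

Let $[0,T_*)$ be the largest subinterval of $[0,T)$ on which $V(t)\in\cU$ and $\int_0^t\eta<1$. All estimates below are on this interval, and sums run over $t_i<T_*$. Use \eqref{e2} with $t'=0$ and $|\mu|\le\eta$, and insert the result in \eqref{e3}. This gives
\begin{equation}\label{red}
\|V(t)-\phi_s\|_{H^1}\le C\Big(T\eps+\int_0^t\eta\Big).
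\end{equation}

\emph{Part (c).} For either choice of $\Lambda$, Lemma \ref{coercive} and the Cauchy-Schwarz inequality give $\sum_i\eta(t_i)\le CN_c\eps$. On $[t_i,t_{i+1}]$, first \eqref{e1} and then \eqref{e2} yield
\[
|\mu(t)|\le C(\eta(t_i)+R_i),\qquad \eta(t)\le C(1+h)(\eta(t_i)+R_i).
\]
Summing over the intervals and using $hN_c=T$, we obtain
\[
\int_0^t\eta\le Ch(1+h)(N_c+T)\eps=CT(1+h)^2\eps .
\]
If $T(1+h)^2\eps\le\eps_0$ and $\eps_0$ is small, this is below $1/2$, and \eqref{red} is below $\delta/2$. By continuity $T_*=T$, and \eqref{red} is the required bound.

\emph{Part (a).} Take $N_c=1$. The only moment is $t_1=0$, where $\Lambda_1\le C\eps^2$. So (c) applies with $h=T$. Adding a nonnegative term to the loss preserves the bound.

\emph{Part (b).} Here $h\le1$ and $\sum_i|\mu(t_i)|\le CN_c\eps$. By \eqref{e1}, $\int_0^t|\mu|\le Ch(N_c+T)\eps\le CT\eps$. By \eqref{e2}, $\eta(t)\le CT\eps$. Thus $\int_0^t\eta\le CT^2\eps$, and we conclude as before. \qed

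\medskip
The first corollary shows that the $L^2$ residual is enough if the penalty is small at all times. The second shows that the loss with $\Lambda_1$ demands no more approximation power than stage one.

\begin{corollary}\label{L2}
Suppose that $MSE_u$, $\frac1T\int_0^T\|f\|^2\dd t$ and $\max_t\Lambda(V(t))$ are all at most $\eps^2$, and that $T\eps\le c$. Then $\max_t\|V(t)-\phi_s\|_{H^1}\le CT\eps$.
\end{corollary}

\begin{proof}
As long as $V\in\cU$, we have $\eta\le C\eps$, and \eqref{e3} gives the bound. By continuity $V$ stays in $\cU$.
\end{proof}

\begin{corollary}
Let $\Lambda=\Lambda_1$ and $N_c\ge T$. Suppose that a network $V_*$ satisfies $\|V_*(t)-\phi_s\|_{H^6}+\|\partial_tV_*(t)\|_{H^1}\le\beta$ on $[0,T]$, with $T\beta\le c$. Then $MSE_2(V_*)\le C\beta^2$. Every network with $MSE_2(V)\le MSE_2(V_*)$ has error at most $CT\beta$.
\end{corollary}

\begin{proof}
The map $w\mapsto F(w)_x$ is locally Lipschitz from $H^6$ to $H^1$, and $\eta(V_*(t))\le C\beta$ by \eqref{equiv}. Now apply Theorem \ref{main}(c).
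\end{proof}

\section{Lower bounds and comparison of the methods}

\subsection{Exact solutions near the soliton molecule}
Let $z=(\sigma,\omega,b,X)$, with $b$ and $e=\omega^2-b\sigma^2$ small. By the implicit function theorem, the equation
\begin{equation}\label{p}
p^2(3p^2+b-9)+e\,(p^2+3b-9)=0
\end{equation}
defines a smooth function $p(b,e)$ with $p(0,0)=\sqrt3$. Set
\[
\gamma=p^4+10p^2b+5b^2-15p^2-45b+36,\qquad \nu=(p^2-b)(30-4p^2-4b).
\]
With $\xi=x-X$, define
\[
\tau=\cosh p\xi+\sigma\cosh(\sqrt b\,\xi)+\omega\,\frac{\sinh(\sqrt b\,\xi)}{\sqrt b},\qquad W(z)=2(\ln\tau)_{xx}.
\]
The last two terms of $\tau$ are real and entire in $b$. We have $W(\sigma,0,0,X)=\phi_\sigma(\cdot-X)$. Near $z_0=(s,0,0,0)$,
\begin{equation}\label{small}
|p-\sqrt3|+|\gamma|+|\nu-54|\le C(|b|+\omega^2).
\end{equation}
The following solutions are two-soliton solutions in the sense of \cite{HirotaIto}, written in coordinates that are regular on $\cM$.

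\begin{lemma}\label{exact}
Let $Z(z)=(\nu\omega,\ \nu b\sigma,\ 0,\ \gamma)$. If $\dot z=Z(z)$, then $W(z(t))$ solves \eqref{W} as long as $\tau>0$. Near $z_0$, the map $W$ is smooth into every $H^k\cap L^1$, and
\begin{equation}\label{imm}
\int_\R W(z)\dd x=4p,\qquad \|W(z)-\phi_s\|\ge c|z-z_0| .
\end{equation}
\end{lemma}

\begin{proof}
The flow of $Z$ preserves $b$ and $e$, hence also $p,\gamma,\nu$. Let $\Omega(k)=k^5-15k^3+36k$. With Hirota's operators, $w=2(\ln\tau)_{xx}$ satisfies
\[
\tau^{-2}\big(D_xD_t+D_x\Omega(D_x)\big)\tau\cdot\tau=2(\ln\tau)_{xt}+F(w).
\]
In the variables $(\xi,t)$ the bilinear operator becomes $D_\xi\big(D_t+\Omega(D_\xi)-\gamma D_\xi\big)$. We show that it annihilates $\tau\cdot\tau$. By continuity we may assume $b\ne0$. With $r=\sqrt b$, the equations for $\sigma$ and $\omega$ give
\[
\tau=\cosh p\xi+A_+\mathrm e^{r(\xi+\nu t)}+A_-\mathrm e^{-r(\xi+\nu t)},\qquad 4bA_+A_-=-e,
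\]
with constant $A_\pm$. The mixed terms vanish if
\[
\pm r\nu+\Omega(p\pm r)-\gamma(p\pm r)=0 .
\]
The sum and the difference of these two equations are the definitions of $\gamma$ and $\nu$. The remaining terms are constant, and their sum is
\begin{align*}
&2p^2(16p^4-60p^2+36-\gamma)-2e\,(\nu+16b^2-60b+36-\gamma)\\
&\qquad=10(p^2-b)\big[p^2(3p^2+b-9)+e\,(p^2+3b-9)\big].
\end{align*}
This is zero by \eqref{p}.

The function $\tau/\cosh p\xi-1$ depends smoothly on $z$ in the Schwartz space, and it is positive at $z_0$. This gives $\tau>0$ and the smoothness of $W$ near $z_0$. The mass is $4p$ because $\tau_x/\tau\to\pm p$ as $x\to\pm\infty$.

For the last claim it suffices to show that $W'(z_0)$ is injective. A variation of $\tau$ at $z_0$ has the form
\[
c_1+c_2x+c_3\big(\tfrac s2x^2+(\partial_bp)\,x\sinh\sqrt3x\big)+c_4\sinh\sqrt3x .
\]
It leaves $W$ unchanged to first order only if it equals $(c_5+c_6x)(s+\cosh\sqrt3x)$. Comparing the terms with $\cosh\sqrt3x$ gives $c_5=c_6=0$. Since $s\neq0$, all the $c_j$ then vanish.
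\end{proof}

Let $z(t)$ be any smooth path near $z_0$ with $z(0)=z_0$. By Lemma \ref{exact}, the trial function $V=W(z(t))$ has $MSE_u=0$ and residual $f=W'(z)(\dot z-Z(z))$. Hence
\begin{equation}\label{res}
\|f(t)\|_{H^k}\le C_k|\dot z-Z(z)| .
\end{equation}
Below we construct such paths with a parameter $\alpha>0$ and loss at most $C\alpha^2$. We then take $\alpha=c\eps$, so that the loss is at most $\eps^2/2$. Errors are bounded from below by \eqref{imm}, for $t\in[T/2,T]$.

\subsection{Drift of the position: part (d)}
Take $z=(s,0,0,\alpha t)$ with $\alpha T$ small. Then $Z(z)=0$ and $|\dot z|=\alpha$. Every $V(t)$ is a translate of $\phi_s$, so the penalty vanishes. The error is at least $c\alpha T$. This proves (d) for trial functions, and also the lower bound in (c) when $h\le1$.

\subsection{Mean squared penalties: part (b)}
Take $z=(s+27\alpha t^2,\ \alpha t,\ 0,\ 0)$ with $\alpha T^2$ small. By \eqref{small},
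\[
\dot z-Z(z)=\big((54-\nu)\omega,\ \alpha,\ 0,\ -\gamma\big)=O(\alpha+\alpha^2T^2)=O(\alpha).
\]
The error is at least $c\alpha T^2$.

Let $m$ be a smooth conserved quantity, and put $g(\sigma,\omega,b)=m(W(z))$, which does not depend on $X$. Conservation along the flow of $Z$ means
\[
\omega\,g_\sigma+b\sigma\,g_\omega=0 .
\]
Setting $b=0$ gives $g_\sigma(\sigma,\omega,0)=0$, first for $\omega\ne0$ and then by continuity for $\omega=0$. Setting $\omega=0$ and letting $b\to0$ gives $g_\omega(\sigma,0,0)=0$. By Taylor's formula,
\begin{equation}\label{blind}
|m(W(\sigma,\omega,0,0))-m(\phi_s)|\le C\omega^2 .
\end{equation}
The same estimate holds for $m=\mu$. Indeed, $\mu(W(\sigma,\omega,0,0))$ is smooth, vanishes at $\omega=0$, and is even in $\omega$ by the reflection $x\mapsto-x$.

Along our path the penalty \eqref{squared} is therefore at most $C\alpha^4T^4\le C\alpha^2$. This proves the lower bound in (b) for trial functions. Estimate \eqref{blind} is the reason why drifts should not be squared: the mode that changes the shape of the molecule is invisible to every smooth conserved quantity at first order.

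\subsection{The number of moments: part (c)}
Let $1\le h\le T$ with $\alpha h^2T$ small. Define
\[
\omega=\alpha h^2\sin^2\frac{\pi t}h,\qquad \sigma=s+54\int_0^t\omega,\qquad b=\frac{\dot\omega}{54\sigma},\qquad X=\int_0^t\gamma .
\]
We may assume $\alpha h^3\le1$. Then $|b|+\omega^2\le C\alpha h$, so $|X|\le C\alpha hT$ by \eqref{small}, and the path stays near $z_0$. Moreover,
\[
\dot z-Z(z)=\big((54-\nu)\omega,\ (54-\nu)b\sigma,\ \dot b,\ 0\big)=O(\alpha+\alpha^2h^3)=O(\alpha),
\]
where we used $|\dot b|\le C(|\ddot\omega|+|\omega\dot\omega|)$.

At each moment $t_i$ we have $\omega=b=0$. Thus $V(t_i)\in\cM$, and $\Lambda_0$ and $\Lambda_1$ vanish there. For $t\ge T/2\ge h/2$,
\[
\sigma(t)-s\ge54\alpha h^2\Big(\frac t2-\frac h{4\pi}\Big)\ge9\alpha h^2T .
\]
So the error is at least $c\alpha h^2T$. This proves the lower bound in (c) for trial functions when $h\ge1$.

\subsection{The mass constraint: part (a)}
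The previous path with $h=T$ has error at least $c\alpha T^3$. We now correct its mass. Let $M(t)=4\sqrt3-4p$ along the path. The estimates of Section 4.4 give $M(0)=0$, $|M|\le C\alpha T$ and $|\dot M|\le C\alpha$. Choose $\theta\in C_c^\infty(\R)$ with $\int\theta=1$, and put
\[
Y(x,t)=\frac{M(t)}T\,\theta\Big(\frac xT\Big).
\]
By \eqref{imm}, $V+Y$ has the exact mass $4\sqrt3$ at all times.

The residual changes by $Y_t+(F(V+Y)-F(V))_x$. The function $Y$ and its $x$-derivatives are $O(\alpha)$ in $L^\infty$, while $Y_t$ and $Y_x$ are $O(\alpha)$ in every $H^k$. Each monomial of $(F(V+Y)-F(V))_x$ contains a factor coming from $Y$. It also contains a factor coming from $V$, unless one of its $Y$-factors is differentiated. So the new residual is still $O(\alpha)$ in every $H^k$.

Finally, $\|Y\|\le C\alpha T^{1/2}\|\theta\|$, with $C$ independent of $\theta$. Fix $\theta$ so wide that this is less than half of the lower bound $c\alpha T^3$. This proves the lower bound in (a) for trial functions.

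\subsection{Realization by networks}
Each trial function above is smooth and decays exponentially with all its derivatives. In the original frame, multiplication by a wide cutoff $\chi$ changes it arbitrarily little in $C^1([0,T];H^k\cap L^1)$. Networks with one hidden $\tanh$ layer approximate any smooth function on a compact set, uniformly together with its derivatives up to any given order \cite[Theorem 4.1]{Pinkus}. So each of our trial functions is a limit of networks in $C^1([0,T];H^k\cap L^1)$, for any $k$.

The losses and the error are continuous in this topology. A close enough network therefore has loss at most $\eps^2$ and at least half of the error. If $MSE_s$ is included, we take this same network as the output of stage one, so that $MSE_s=0$. The proof of Theorem \ref{main} is complete. \qed

\subsection{Limits of the method}
Theorem \ref{main} could not have been deduced from orbital stability. Singular two-soliton solutions are known from \cite{HirotaIto}. They come arbitrarily close to all four waves of \cite{LinChen}, and Lemma \ref{evol} identifies the sharp time scale of this instability.

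\begin{corollary}
Let $s\ge1$. A smooth solution of \eqref{W} that starts at a small $H^1$ distance $d$ from $\phi_s$ stays in $\cU$ for $t\le c\,d^{-1/2}$, as long as it exists. There are smooth solutions with arbitrarily small $d$ that become unbounded before the time $C\,d^{-1/2}$.
\end{corollary}

\begin{proof}
With $f=0$, estimates \eqref{e1}--\eqref{e3} give in turn $|\mu|\le Cd$, $\eta\le C(1+t)d$ and $\|V(t)-\phi_s\|_{H^1}\le C(1+t)^2d$. The continuity argument of Section 3.4 then proves the first claim.

For the second, solve $\dot z=Z(z)$ with $z(0)=(s,0,-\beta^2,0)$ and $\beta$ small. Then $d\le C\beta^2$ and $\sigma=s\cos\nu\beta t$. At $\xi=0$ we have $\tau=1+\sigma$. Hence $\tau$ acquires a first zero at some time $t_*\le\pi/(\nu\beta)$. If $W$ stayed bounded as $t\uparrow t_*$, then integrating $(\ln\tau)_{xx}$ twice from a large value of $\xi$ would keep $\ln\tau$ locally bounded. This is a contradiction.
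\end{proof}

Lin and Chen also treat the Boussinesq-Burgers equations. On the line, no analogue of Theorem \ref{main} can hold for their soliton, because of the usual ill-posedness of the backward heat equation. That soliton is $u=2+\frac12(\ln\tau)_x$, $v=-u_x$, with $\tau=1+\mathrm e^{-x+7t/2}$. The same formulas give a solution for every positive $\tau$ with $\tau_t+4\tau_x+\frac12\tau_{xx}=0$.

Add to $\tau$ the solution of this linear equation with final value $j^{-1}\mathrm e^{-x^2}\cos jx$ at $t=T$. It is bounded by $1/j$, and its initial value tends to zero in the Schwartz space as $j\to\infty$. The resulting solutions have zero residual, and their initial data and continuous conserved quantities converge to those of the soliton. Yet their $L^2$ error at time $T$ stays bounded away from zero.

\section{Conclusion}

We have determined the accuracy guaranteed by conserved quantities in a two-stage PINN, for the soliton molecule and the related solitons of the Sawada-Kotera equation. At loss $\eps^2$, the worst-case error has order $T^3\eps$ with or without the mass constraint. Mean squared penalties reach $T^2\eps$ and no further. The new stage two reaches the optimal order $T\eps$ with about one moment per unit time. The improvement comes from the identity \eqref{bog}, which turns the energy and one eigenvalue into a measure of the squared distance to the whole family of molecules.

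The results compare worst cases at equal loss, on the whole line and with exact integrals. They do not say which loss an optimizer will attain, and they do not account for quadrature. The constants depend on $s$ and have not been computed, so we make no prediction for the short time window used in the experiments of \cite{LinChen}. Numerical tests of the new stage two, and an extension to several interacting molecules, are left for future work.

\begin{thebibliography}{99}
\bibitem{Raissi} M. Raissi, P. Perdikaris, G. E. Karniadakis, Physics-informed neural networks: a deep learning framework for solving forward and inverse problems involving nonlinear partial differential equations, J. Comput. Phys. 378 (2019) 686--707.
\bibitem{LinChen} S. Lin, Y. Chen, A two-stage physics-informed neural network method based on conserved quantities and applications in localized wave solutions, J. Comput. Phys. 457 (2022) 111053; arXiv:2107.01009.
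\bibitem{Lou} S. Y. Lou, Soliton molecules and asymmetric solitons in three fifth order systems via velocity resonance, J. Phys. Commun. 4 (2020) 041002.
\bibitem{WangYaoLou} W. Wang, R. Yao, S. Lou, Abundant traveling wave structures of (1+1)-dimensional Sawada-Kotera equation: few cycle solitons and soliton molecules, Chin. Phys. Lett. 37 (2020) 100501.
\bibitem{SK} K. Sawada, T. Kotera, A method for finding $N$-soliton solutions of the KdV equation and KdV-like equation, Prog. Theor. Phys. 51 (1974) 1355--1367.
\bibitem{Obieke} V. Obieke, E. Oguadimma, Structure-preserving physics-informed neural network for the Korteweg-de Vries (KdV) equation, arXiv:2511.00418.
\bibitem{Bihlo} E. Cardoso-Bihlo, A. Bihlo, Exactly conservative physics-informed neural networks and deep operator networks for dynamical systems, arXiv:2311.14131.
\bibitem{Baez} A. Baez et al., Guaranteeing conservation laws with projection in physics-informed neural networks, arXiv:2410.17445.
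\bibitem{Bai} G. Bai, U. Koley, S. Mishra, R. Molinaro, Physics informed neural networks (PINNs) for approximating nonlinear dispersive PDEs, arXiv:2104.05584.
\bibitem{Alejo} M. \'A. Alejo, L. Cossetti, L. Fanelli, C. Mu\~noz, N. Valenzuela, Error bounds for physics informed neural networks in nonlinear Schr\"odinger equations placed on unbounded domains, arXiv:2409.17938.
\bibitem{Freire} R. Freire, C. Mu\~noz, N. Valenzuela, Error bounds for physics informed neural networks in generalized KdV equations placed on unbounded domains, arXiv:2601.00779.
\bibitem{Lee} M.-S. Lee, When and why can integral constraints improve the accuracy of physics-informed neural networks?, arXiv:2611.25515.
\bibitem{Frutos} J. de Frutos, J. M. Sanz-Serna, Accuracy and conservation properties in numerical integration: the case of the Korteweg-de Vries equation, Numer. Math. 75 (1997) 421--445.
\bibitem{Ranocha} H. Ranocha, M. Quezada de Luna, D. I. Ketcheson, On the rate of error growth in time for numerical solutions of nonlinear dispersive wave equations, arXiv:2102.07376.
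\bibitem{Huang} Z.-K. Huang, S.-F. Tian, On the Cauchy problem for the Sawada-Kotera equation: soliton resolution conjecture, Painlev\'e transcendents and asymptotic stability, arXiv:2610.03097.
\bibitem{Bogomolny} E. B. Bogomolny, The stability of classical solutions, Sov. J. Nucl. Phys. 24 (1976) 449--454.
\bibitem{FordyGibbons} A. P. Fordy, J. Gibbons, Some remarkable nonlinear transformations, Phys. Lett. A 75 (1980) 325.
\bibitem{Benjamin} T. B. Benjamin, The stability of solitary waves, Proc. R. Soc. Lond. A 328 (1972) 153--183.
\bibitem{CFL} E. A. Carlen, R. L. Frank, E. H. Lieb, Stability estimates for the lowest eigenvalue of a Schr\"odinger operator, Geom. Funct. Anal. 24 (2014) 63--84.
\bibitem{HirotaIto} R. Hirota, M. Ito, Resonance of solitons in one dimension, J. Phys. Soc. Jpn. 52 (1983) 744--748.
\bibitem{gPINN} J. Yu, L. Lu, X. Meng, G. E. Karniadakis, Gradient-enhanced physics-informed neural networks for forward and inverse PDE problems, Comput. Methods Appl. Mech. Engrg. 393 (2022) 114823.
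\bibitem{FO} B. Fuchssteiner, W. Oevel, The bi-Hamiltonian structure of some nonlinear fifth- and seventh-order differential equations and recursion formulas for their symmetries and conserved covariants, J. Math. Phys. 23 (1982) 358--363.
\bibitem{Kato} T. Kato, Perturbation Theory for Linear Operators, Springer, Berlin, 1966.
\bibitem{Pinkus} A. Pinkus, Approximation theory of the MLP model in neural networks, Acta Numer. 8 (1999) 143--195.
\end{thebibliography}

\end{document}
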